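\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{ax}{Axiom}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zl}{\underline{z}}
\newcommand{\zh}{\overline{z}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Informative Consumption: An Exact Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Informative Consumption model of Jiang and Lim (2026), the prize of an act is also a signal, which the agent uses to choose from a future menu that the analyst cannot see. We give necessary and sufficient axioms for this model, with no added regularity assumption on the menu or on the value of information. With finitely many states there are five axioms, and they are independent. One is new and supplies the behavioral condition that Jiang and Lim left open. Their main axiom, Mixture Aversion, turns out to be redundant, as does half of their Prize Independence. We then characterize the model on an arbitrary measurable state space, separately for each weight on consumption. As a consequence, we determine exactly which weights are consistent with a given preference when there are finitely many states.
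\end{abstract}

\section{Introduction}

A decision maker (DM) who learns from what she consumes may turn down a free improvement. Let $f$ pay $1$ in state $\omega_1$ and $0$ in state $\omega_2$, and consider two ways of perturbing it, where $z<0$ and $k\geq1$.
\begin{center}
\begin{tabular}{c|cc|}
\multicolumn{1}{c}{$g$} & $0$ & \multicolumn{1}{c}{$1$}\\
\cline{2-3}
$\omega_1$ & $0$ & $1$\\
$\omega_2$ & $1-\eps$ & $\eps$\\
\cline{2-3}
\end{tabular}\hskip 3em
\begin{tabular}{c|ccc|}
\multicolumn{1}{c}{$h$} & $z$ & $0$ & \multicolumn{1}{c}{$1$}\\
\cline{2-4}
$\omega_1$ & $k\eps$ & $0$ & $1-k\eps$\\
$\omega_2$ & $k\eps$ & $1-k\eps$ & $0$\\
\cline{2-4}
\end{tabular}
\end{center}
Act $g$ pays more than $f$, but the prize $1$ no longer proves that the state is $\omega_1$. Act $h$ pays less than $f$, but the prizes $0$ and $1$ keep their meaning. A DM with an important decision ahead may prefer $h$ to $g$. If that decision has finite stakes, however, a sufficiently severe penalty reverses her ranking for all small $\eps$ at once.

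\citet{JL}, henceforth JL, model such a DM by the \textbf{Informative Consumption (IC)} representation
\[
\alpha U_C(f)+(1-\alpha)U_I(f).
\]
Here $U_C$ is subjective expected utility, and $U_I$ is the value of choosing from a subjective menu $A$ after seeing the prize of $f$. Their axioms lead to a reduced form, IC-V, in which a convex function $V$ of the posterior stands in for the menu. To recover the menu they assume that $V$ is Lipschitz, and they leave a behavioral version of that assumption open. This paper characterizes IC itself.

\subsubsection*{Behavioral Characterization}

In JL's setting, a preference has an IC representation if and only if it satisfies five axioms (Theorem~\ref{thm:IC}). Four are JL's axioms or weakenings of them. The fifth, \emph{Finite Price of Noise}, formalizes the reversal in the example. None of the five can be dropped. Mixture Aversion, which JL regard as their main axiom, is not among them, and neither is the half of Prize Independence that concerns upgrades. Both follow from the first four axioms, which characterize IC-V (Theorem~\ref{thm:ICV}).

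An axiom for Lipschitz continuity would not have given an exact result. With three or more states and a utility function that is unbounded below, such as CARA utility, some IC preferences have no Lipschitz $V$. This corrects one direction of JL's Theorem~2. Proposition~\ref{prop:V} describes precisely the value functions that come from menus.

\subsubsection*{General State Spaces}

The quantity that a DM learns about, such as a success rate or a demand parameter, is often continuous. Theorem~\ref{thm:general} characterizes IC on every measurable state space. It needs no topology on the states and no compactness or uniform boundedness of the menu, and it holds for each fixed $\alpha\in(0,1)$. Finite Price of Noise is too weak there. Its place is taken by an axiom that bounds the loss from each false or missing signal.

\subsubsection*{The Consumption--Information Weight}

Since Theorem~\ref{thm:general} treats each weight separately, it shows what behavior reveals about $\alpha$. With finitely many states, every $\alpha\in(0,1)$ is admissible if utility is unbounded. If the range of utility has finite length $R$, the admissible weights in $(0,1)$ are exactly those below $R/(R+\Lambda)$. Here $\Lambda$ is a behavioral coefficient that extends JL's Arrow--Debreu coefficient to all menus (Proposition~\ref{prop:weight}).

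\medskip
Section~\ref{sec:model} sets up the model. Section~\ref{sec:axioms} treats finite state spaces, Section~\ref{sec:general} general ones, and Section~\ref{sec:weight} the weight. Section~\ref{sec:conclusion} concludes. The proofs are in Appendix~\ref{app}.

\subsection{Related Literature}

The closest work is \citet{JL}. The model, the reduced form, and the original versions of Axioms~\ref{ax:basic}--\ref{ax:spi} are theirs. So are two ideas that we use: constructing a utility that is affine along proportional mixtures, and separating consumption from information by replacing a prize with an indifferent lottery over unused prizes.

Characterizations of the \textbf{value of information} go back to \citet{GL} for partitions. \citet{AL} treat stochastic information structures and identify additive separability and convexity as the key properties; see also \citet{FK}. \citet{Mensch} derives posterior-separable representations from axioms of the expected utility type, and the last step in the proof of our Theorem~\ref{thm:sep} is an argument of this kind. \citet{Whitmeyer} studies how far the value of experiments identifies a finite decision problem. In these papers signals are not consumed. In IC, a signal is a prize, and future payoffs must lie in the range of the utility function that evaluates today's prizes. This range restriction shapes both of our new regularity axioms.

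The \textbf{duality between menus and value functions} is classical; \citet{DG} develop it for compact action sets. \citet{CFL} point out that a continuous concave function on a simplex need not be a minimum of affine functions, since supporting hyperplanes can fail to exist at the boundary. That bounded steepness is the right condition for their existence goes back to \citet{Gale}.

Finally, \citet{DLRS} introduce a \textbf{Lipschitz axiom} for preferences over menus, in which a small perturbation is offset by a proportionally small chance of a better outcome. JL suggest adapting it. Our Axioms~\ref{ax:noise} and~\ref{ax:stakes} borrow this idea of compensation, but let the rate of compensation vary with the signal. Such variation is needed for the axioms to be necessary.

\section{Model}\label{sec:model}

Prizes are real numbers, $X=\R$, and lotteries have finite support. States form a measurable space $(\Omega,\Sigma)$. Let $B$ be the space of bounded measurable functions on $\Omega$ with the supremum norm, and let $K$ be its cone of nonnegative functions. An \emph{act} is a family $f=(f_x)_{x\in X}$ in $K$ such that $\supp f=\{x:f_x\neq0\}$ is finite and $\sum_xf_x=\one$. Thus $f_x(\omega)$ is the probability of prize $x$ in state $\omega$, and we call $f_x$ the \emph{likelihood} of $x$. The primitive is a relation $\succsim$ on the set $\F$ of acts. JL work in what we call the \emph{finite setting}, where $2\leq|\Omega|<\infty$ and $\Sigma=2^\Omega$.

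\textbf{Notation}: For a lottery $p$ and $r\in K$, let $p\otimes r$ be the family $(p(x)r)_{x\in X}$. We identify $p$ with the constant act $p\otimes\one$, and $\delta_x$ is the sure prize $x$. Acts are mixed coordinatewise. Replacing prize $x$ by lottery $p$ on the event $E$ turns $f$ into
\[
f_Exp=f-\delta_x\otimes(\one_Ef_x)+p\otimes(\one_Ef_x),
\]
and we write $fxp$ when $E=\Omega$. Two acts are \emph{disjoint} if their supports are. Given $u:X\to\R$, put $u(p)=\sum_xp(x)u(x)$ and $u(f)=\sum_xu(x)f_x\in B$. Given a probability measure $\mu$, put $\mu(h)=\int h\,d\mu$. A function $W$ on $K$ is \emph{homogeneous} if $W(ar)=aW(r)$ for all $a\geq0$, and \emph{sublinear} if it is also subadditive.

\subsection{Informative Consumption Representation}

\begin{defn}
An \textbf{IC representation} of $\succsim$ consists of a probability measure $\mu$, a strictly increasing $u:X\to\R$, a weight $\alpha\in(0,1]$, and a nonempty menu $A\subseteq\F$ such that $\alpha U_C+(1-\alpha)U_I$ represents $\succsim$, where
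\[
U_C(f)=\mu\big(u(f)\big),\qquad U_I(f)=\sum_{x\in\supp f}\ \max_{g\in A}\mu\big(f_x\,u(g)\big),
\]
and all the maxima are attained.
\end{defn}

The term for $x$ is the probability $\mu(f_x)$ of that prize times the value of $A$ under the resulting posterior. In the finite setting, with $\mu$ of full support, this is JL's definition.\footnote{JL write only $\alpha>0$. We take $\alpha\leq1$ as understood, since otherwise information would be harmful.} Throughout, $\beta=(1-\alpha)/\alpha$. A preference represented with $\alpha=1$ is also represented with any other weight and a singleton menu.

\subsection{The Reduced Form}

In the finite setting, a full-support prior $\mu$ and a likelihood $r\neq0$ give the posterior $\pi_r(\omega)=\mu(\omega)r(\omega)/\mu(r)$.

\begin{defn}
An \textbf{IC-V representation} consists of a full-support prior $\mu$, a strictly increasing $u$, and a convex $V:\Delta(\Omega)\to\R$ such that $\succsim$ is represented by
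\begin{equation}\label{eq:icv}
U(f)=U_C(f)+\sum_xW(f_x),\qquad\text{where } W(r)=\mu(r)V(\pi_r),\quad W(0)=0.
\end{equation}
\end{defn}

The map $V\mapsto W$ is a bijection from convex functions on $\Delta(\Omega)$ to sublinear functions on $K$. Its inverse is $V(\pi)=W(\pi/\mu)$.

\section{Axioms and Representation Theorem}\label{sec:axioms}

Except in Theorem~\ref{thm:sep}, this section concerns the finite setting.

\subsection{Skewness Independence}

Call $f$ and $g$ \emph{compatible} if $f_x$ is a positive multiple of $g_x$ for every $x\in\supp f\cap\supp g$. Mixing compatible acts leaves the meaning of every prize unchanged. Disjoint acts are compatible, and so are any two lotteries.

\begin{ax}[Basic Axioms]\label{ax:basic}
The relation $\succsim$ is a weak order, and $x>y$ implies $\delta_x\succ\delta_y$. If $f\succ g\succ h$ are pairwise compatible, then $af+(1-a)h\succ g\succ bf+(1-b)h$ for some $a,b\in(0,1)$.
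\end{ax}

In place of the last clause, JL assume the stronger property of \emph{Continuity}: for all acts $f\succ g\succ h$, the sets $\{a:af+(1-a)h\succsim g\}$ and $\{a:g\succsim af+(1-a)h\}$ are closed in $[0,1]$.

\begin{ax}[Skewness Independence]\label{ax:si}
Let $h$ be compatible with $f$ and with $g$, and let $a\in(0,1)$. Then $f\succsim g$ if and only if $af+(1-a)h\succsim ag+(1-a)h$.
\end{ax}

\subsection{Replacing Prizes}

\begin{ax}[Downgrade]\label{ax:down}
Let $x\in\supp f$. Then $\delta_x\succsim p$ implies $f\succsim fxp$, and $\delta_x\succ p$ implies $f\succ fxp$.
\end{ax}

This is one half of JL's Prize Independence. The other half, which we call \emph{Upgrade} and do not assume, applies when $x\in\supp f$ and $p$ is disjoint from $f$. It says that $p\succsim\delta_x$ implies $fxp\succsim f$, and likewise for strict preference.

\begin{ax}[State-Prize Independence]\label{ax:spi}
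Let $f_x=f_y$, and let $p\sim\delta_x$ and $q\sim\delta_y$ be lotteries disjoint from $f$. Then $f_Exp\sim f_Eyq$ for every singleton $E$.
\end{ax}

We also do not assume \emph{Mixture Aversion}, which says that $f\sim g$ implies $f\succsim af+(1-a)g$ for all $a\in[0,1]$.

\subsection{Finite Price of Noise}

\begin{ax}[Finite Price of Noise]\label{ax:noise}
There is $k\geq1$ such that every act $f$ with $\supp f\subseteq\{0,1\}$ has a prize $z<0$ for which
\[
(1-\eps)f+\eps\delta_1\ \succsim\ (1-k\eps)f+k\eps\delta_z\qquad\text{for all }\eps\in(0,1/k).
\]
\end{ax}

The left side adds noise that the DM cannot detect. The right side adds a penalty that she recognizes when it comes. The order of the quantifiers matters: the penalty may depend on the act, but its relative frequency $k$ may not. This mirrors the model, where different signals may call for future acts with different downsides, while the weight on the future is fixed. If $u$ is bounded below, penalties can only be so bad, and the axiom becomes a uniform condition. Otherwise it is a pointwise one.

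\subsection{Representation Theorem}

The first two axioms already make utility additive across prizes.

\begin{thm}\label{thm:sep}
On any measurable state space, $\succsim$ satisfies Axioms~\ref{ax:basic} and~\ref{ax:si} if and only if it is represented by
\begin{equation}\label{eq:sep}
U(f)=\sum_x\phi(x,f_x),
\end{equation}
where each $\phi(x,\cdot):K\to\R$ is homogeneous and $u=\phi(\cdot,\one)$ is strictly increasing. Such a $U$ is unique up to positive affine transformations.
\end{thm}

\begin{thm}\label{thm:ICV}
In the finite setting, $\succsim$ satisfies Axioms~\ref{ax:basic}--\ref{ax:spi} if and only if it has an IC-V representation. In that case it satisfies Mixture Aversion and Upgrade, and it satisfies Continuity if and only if $V$ is continuous.
\end{thm}

\begin{thm}\label{thm:IC}
In the finite setting, $\succsim$ satisfies Axioms~\ref{ax:basic}--\ref{ax:noise} if and only if it has an IC representation with a full-support prior. In that case it also satisfies Continuity.
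\end{thm}

To see why Mixture Aversion is not needed, suppose that one signal is delivered through the prize $x$, and another through the prizes of a lottery $p\sim\delta_x$. Replacing $x$ by $p$ pools the two signals and leaves consumption utility unchanged. By Downgrade this cannot help. Given additivity, the statement that pooling never helps is exactly the convexity of $V$.

\subsubsection*{Which axioms are needed}

\begin{prop}\label{prop:indep}
None of Axioms~\ref{ax:basic}--\ref{ax:noise} follows from the other four, even if Mixture Aversion and Continuity are added.
\end{prop}

JL use State-Prize Independence in the proof of their Theorem~1 but do not list it in the statement. The next result shows what the listed axioms deliver, and exactly when the omission is harmless.

\begin{prop}\label{prop:nospi}
Axioms~\ref{ax:basic}--\ref{ax:down} and Upgrade hold if and only if $\succsim$ has a representation as in Theorem~\ref{thm:sep} with
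\begin{equation}\label{eq:affine}
\phi(x,r)=u(x)m(r)+W(r),
\end{equation}
where $m(r)>0$ for $r\neq0$ and every $\phi(x,\cdot)$ is sublinear. These axioms imply Mixture Aversion. If $u$ is unbounded both above and below, they also imply Axiom~\ref{ax:spi}. For every other strictly increasing $u$, some preference with that $u$ satisfies these axioms and Continuity but has no IC-V representation.
\end{prop}

In \eqref{eq:affine}, the value of a signal may vary with the utility of the prize that carries it. State-Prize Independence rules this out by making $m$ linear.

\subsubsection*{Which value functions come from menus}

Say that $V$ is \emph{subdifferentiable} if, at every $\pi\in\Delta(\Omega)$, some affine function below $V$ agrees with $V$ at $\pi$.

\begin{prop}\label{prop:V}
Let $(\mu,u,V)$ be an IC-V representation of $\succsim$.
\begin{enumerate}
\item If $u$ is bounded below, $\succsim$ has a full-support IC representation if and only if $V$ is Lipschitz.
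\item If $u$ is unbounded below, it has one if and only if $V$ is subdifferentiable.
\end{enumerate}
Whenever $|\Omega|\geq3$ and $u$ is unbounded below, some preference with a full-support IC representation with that $u$ has no IC-V representation with Lipschitz $V$.
\end{prop}

A convex function on a compact interval is subdifferentiable exactly when it is Lipschitz. So the equivalence in JL's Theorem~2 is valid precisely when there are two states or $u$ is bounded below.

\section{General State Spaces}\label{sec:general}

Now let $(\Omega,\Sigma)$ be arbitrary. Two axioms need routine adjustments. To allow null events, let \textbf{Axiom~\ref{ax:down}*} be Downgrade without its strict clause. Since single states may be negligible, let \textbf{Axiom~\ref{ax:spi}*} be State-Prize Independence for all $E\in\Sigma$.

\subsection{Revealed Prior and Pure Experiments}

Assume Axioms~\ref{ax:basic}, \ref{ax:si}, \ref{ax:down}* and~\ref{ax:spi}*. The probability of an event can be elicited by comparing a bet on it with an objective bet that conveys the same information. Let $\mu(E)$ be the number $a\in[0,1]$ such that
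\begin{equation}\label{eq:prior}
\delta_1\otimes\one_E+\delta_0\otimes\one_{E^c}\ \sim\ q\otimes\one_E+q'\otimes\one_{E^c},
\end{equation}
where $q,q'$ are disjoint lotteries, both indifferent to $a\delta_1+(1-a)\delta_0$. We show in Appendix~\ref{app:general} that this \emph{revealed prior} is a well-defined finitely additive probability. The next axiom, in the manner of \citet{Villegas}, makes it countably additive.

\begin{ax}[Monotone Continuity]\label{ax:mc}
If $E_n\downarrow\emptyset$, then $\mu(E_n)\to0$.
\end{ax}

An \emph{experiment} is a finite list $e=(e_1,\dots,e_n)$ in $K$ that sums to $\one$. For a lottery $q$ and $\alpha\in(0,1)$, let
\[
[e,q]_\alpha=\alpha\sum_ip_i\otimes e_i+(1-\alpha)q,
\]
where $p_1,\dots,p_n,q$ are pairwise disjoint and each $p_i\sim\delta_0$. With probability $\alpha$ the DM observes $e$ and receives consumption as good as $0$. Otherwise she receives $q$ and learns nothing. The choice of the $p_i$ does not affect how this act is ranked.

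\subsection{Finite Stakes}

Let $e,e'$ be experiments of the same length. In passing from $e$ to $e'$, signal $i$ is withheld with probability $\mu((e_i-e_i')^+)$ and falsely sent with probability $\mu((e_i'-e_i)^+)$. Summed over $i$, both equal
\[
d(e,e')=\tfrac12\sum_i\mu\big(|e_i-e_i'|\big).
\]
A \emph{system of stakes} assigns prizes $\zl(r)\leq\zh(r)$ to each $r\in K$, and assigns the same prizes to all positive multiples of $r$. It defines the lotteries
\begin{align*}
\overline q(e,e')&=\sum_i\mu\big((e_i-e_i')^+\big)\,\delta_{\zh(e_i)}+\big(1-d(e,e')\big)\delta_0,\\
\underline q(e,e')&=\sum_i\mu\big((e_i'-e_i)^+\big)\,\delta_{\zl(e_i)}+\big(1-d(e,e')\big)\delta_0.
\end{align*}

\begin{ax}[Finite Stakes at $\alpha$]\label{ax:stakes}
There is a system of stakes such that, for all experiments $e,e'$ of the same length,
\[
[e',\overline q(e,e')]_\alpha\ \succsim\ [e,\underline q(e,e')]_\alpha.
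\]
\end{ax}

Think of $\zh(r)$ and $\zl(r)$ as the best and worst outcomes of acting on a signal with likelihood $r$. The DM accepts a corrupted experiment if she is paid the best outcome for each withheld signal, while keeping the original experiment would expose her to the worst outcome as often as a false signal is sent. With constant stakes this is a Lipschitz axiom in the style of \citet{DLRS}.

\subsection{Representation Theorem}

\begin{thm}\label{thm:general}
Let $(\Omega,\Sigma)$ be any measurable space and let $\alpha\in(0,1)$. Then $\succsim$ has an IC representation with weight $\alpha$ if and only if it satisfies Axioms~\ref{ax:basic}, \ref{ax:si}, \ref{ax:down}*, \ref{ax:spi}*, \ref{ax:mc}, and Finite Stakes at $\alpha$. The prior is the revealed prior, and $u$ is unique up to positive affine transformations.

Given any system of stakes as in Axiom~\ref{ax:stakes}, the menu can be taken to be $\{g^r:r\in K\}$, where $g^r$ is optimal after likelihood $r$ and $\supp g^r\subseteq\{\zl(r),\zh(r)\}$.
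\end{thm}

Finite Price of Noise cannot replace Finite Stakes here. Let $\mu$ be Lebesgue measure on $[0,1]$ and let $U(f)=U_C(f)+\sum_x\operatorname{ess\,sup}f_x$. This preference satisfies the other axioms of the theorem, and it satisfies Axiom~\ref{ax:noise} with $k=1$. Take $e=(r,\one-r)$ with $r(\omega)=\omega$, and obtain $e'$ by replacing $r$ with $\min\{r,1-\eps\}$. The value of information falls by $\eps$, while $d(e,e')=\eps^2/2$. No stakes cover this loss for all $\eps$.

\section{Information Coefficient and Identification of the Weight}\label{sec:weight}

Assume Axioms~\ref{ax:basic}, \ref{ax:si}, \ref{ax:down}*, \ref{ax:spi}* and~\ref{ax:mc}, and fix $U$ from Theorem~\ref{thm:sep} with $u(0)=0$. The value of an experiment is $I(e)=U(\sum_ip_i\otimes e_i)$, where the $p_i\sim\delta_0$ are disjoint.

\begin{defn}
The \textbf{information coefficient} $\Lambda$ is the least $L\geq0$ such that $I(e)-I(e')\leq L\,d(e,e')$ for all experiments $e,e'$ of the same length. If there is no such $L$, then $\Lambda=\infty$.
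\end{defn}

In JL's Arrow--Debreu model with coefficient $\iota$, $I(e)$ equals $u(\iota)\sum_i\max_\omega\mu(\omega)e_i(\omega)$ up to a constant, and $\Lambda=u(\iota)$. Indeed, the $i$th maximum falls by at most $\mu((e_i-e_i')^+)$ in passing to $e'$. The bound is attained when $e$ reveals the state and $e'$ misreports one state with small probability.

\begin{prop}\label{prop:weight}
Let $\alpha\in(0,1)$.
\begin{enumerate}
\item On any state space, and for any prizes $\zl<\zh$, there is an IC representation with weight $\alpha$ whose menu uses only prizes in $[\zl,\zh]$ if and only if
\[
\alpha\Lambda\leq(1-\alpha)\big(u(\zh)-u(\zl)\big).
\]
\item In the finite setting, assume Axioms~\ref{ax:basic}--\ref{ax:noise} and let $R=\sup u-\inf u$. There is an IC representation with weight $\alpha$ if and only if $R=\infty$ or $\alpha<R/(R+\Lambda)$.
\end{enumerate}
\end{prop}

JL interpret $\beta\leq1$ as a discount factor. By the second part, this reading has testable content only when $u$ is bounded, and its content is then exactly $\Lambda<R$.

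\section{Conclusion}\label{sec:conclusion}

Each feature of informative consumption corresponds to one axiom. Skewness Independence makes utility additive across prizes. State-Prize Independence separates the value of a signal from the prize that carries it. Downgrade makes the prior positive and information desirable. Finite Price of Noise makes the value of information that of a menu.

On general state spaces the last role passes to Finite Stakes, which also determines the admissible weights. Unlike Finite Price of Noise, it refers to the revealed prior. We do not know whether an equally short prior-free axiom is available there.

\appendix
\section{Appendix: Proofs}\label{app}

We use the following standard results.
\begin{itemize}
\item[(F1)] A weak order on a convex set that satisfies independence and the Archimedean property has an affine representation, unique up to positive affine transformations \citep[Chapter 8]{Fishburn}.
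\item[(F2)] A finite convex function $W$ on $\R^N_+$ is upper semicontinuous and has a subgradient at each interior point. Its lower semicontinuous hull is finite, and equals $\lim_{a\uparrow1}W(ar+(1-a)\one)$ at $r$ \citep[Theorems 7.4, 7.5, 10.2, 23.4]{Rock}.
\item[(F3)] (Hahn--Banach) If $Q$ is a real-valued sublinear function on a vector space and $r$ is a point of that space, there is a linear $\nu\leq Q$ with $\nu(r)=Q(r)$.
\item[(F4)] A finite convex function on an open convex subset of a Banach space is continuous if it is lower semicontinuous, and also if it is locally bounded above \citep[Sections 1 and 3]{Phelps}.
\end{itemize}
A prize is \emph{fresh} if it differs from the finitely many prizes already in use.

\subsection{Proof of Theorem \ref{thm:sep}}

By homogeneity, a function of the form \eqref{eq:sep} satisfies
\begin{equation}\label{eq:mix}
U(af+(1-a)g)=aU(f)+(1-a)U(g)\quad\text{for compatible $f,g$ and $a\in[0,1]$}.
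\end{equation}
This gives Axioms~\ref{ax:basic} and~\ref{ax:si}. For the converse, assume these axioms.

\subsubsection*{Step 1: A utility satisfying \eqref{eq:mix}}

By (F1), the preference over lotteries has an expected utility representation $u$, which is strictly increasing.

Let $G$ be a finite set of pairwise compatible acts, and let $Y$ be a finite set of prizes containing their supports. Let $C(G,Y)$ be the convex hull of $G$ and the lotteries that avoid $Y$. For each prize, the likelihoods of all acts in $C(G,Y)$ lie on one ray, so these acts are pairwise compatible. By (F1), there is a unique affine representation of $\succsim$ on $C(G,Y)$ that agrees with $u$ on the lotteries avoiding $Y$.

Its value at $f$ does not depend on $(G,Y)$. Indeed, any two such sets that contain $f$ both contain $C(\{f\},Y')$ for a large enough finite $Y'$, and uniqueness applies on that set. Call the common value $U(f)$. Then \eqref{eq:mix} holds, and $U=u$ on lotteries.

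To see that $U$ represents $\succsim$, take any acts $f,g$ and fresh prizes $x<y<z$. Choose $a\in(0,1)$ so small that $f'=af+(1-a)\delta_y$ and $g'=ag+(1-a)\delta_y$ have $U$-values in $(u(x),u(z))$. Let $p,q$ be the lotteries on $\{x,z\}$ with $u(p)=U(f')$ and $u(q)=U(g')$. Both $f'$ and $p$ lie in $C(\{f\},\supp f)$, so $f'\sim p$. Likewise $g'\sim q$. By Axiom~\ref{ax:si} and \eqref{eq:mix},
\[
f\succsim g\iff f'\succsim g'\iff u(p)\geq u(q)\iff U(f)\geq U(g).
\]
Any other representation satisfying \eqref{eq:mix} agrees with $u$ on lotteries after a positive affine transformation, and then agrees with $U$ on every $C(G,Y)$. This proves the uniqueness claim.

\subsubsection*{Step 2: The value of relabeling a prize}

Fix $x\neq y$ and $r\in K\setminus\{0\}$. Call $(f,a)$ a \emph{test} if $a>0$, $f_x=ar$ and $f_y=0$. We claim that $[U(fx\delta_y)-U(f)]/a$ is the same for all tests.

Let $(f,a)$ and $(g,b)$ be tests with $\supp f\cap\supp g=\{x\}$. Then
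\[
b\,f+a\,(gx\delta_y)=b\,(fx\delta_y)+a\,g,
\]
and the two acts on each side are disjoint. Dividing by $a+b$ and applying \eqref{eq:mix} proves the claim for this pair. Any two tests can be compared in this way with a third, namely $g=\delta_x\otimes br+\delta_w\otimes(\one-br)$ with $w$ fresh and $b$ small. This proves the claim.

Denote the common value by $\tau(x,y,r)$, and set $\tau(x,x,r)=\tau(x,y,0)=0$. Then $\tau$ is homogeneous in $r$. Relabeling $x$ as $y$ and then $y$ as $z$ in the act $g$ above gives $\tau(x,y,r)+\tau(y,z,r)=\tau(x,z,r)$. So $\chi(x,r)=\tau(0,x,r)$ satisfies $\tau(x,y,r)=\chi(y,r)-\chi(x,r)$.

\subsubsection*{Step 3: The remainder is additive}

Let $H(f)=U(f)-\sum_x\chi(x,f_x)$. Like $U$, it is affine along compatible mixtures. By Step~2, it is unchanged when a prize is relabeled by one outside the support. Passing through fresh prizes, it is unchanged by every injective relabeling. It is also unchanged when a likelihood $f_x$ is split into $af_x$ and $(1-a)f_x$, with the latter assigned to a prize $y\notin\supp f$. This is because the result is the compatible mixture $af+(1-a)(fx\delta_y)$.

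It follows that $H(f)$ depends only on the finitely supported measure
\[
\sigma_f=\sum_{x\in\supp f}\|f_x\|\,\delta_{f_x/\|f_x\|}
\]
on $S=\{s\in K:\|s\|=1\}$. Indeed, once proportional likelihoods are merged, two acts with the same measure differ only by a relabeling.

Any two acts can be relabeled to be disjoint, and then $\sigma_{af+(1-a)g}=a\sigma_f+(1-a)\sigma_g$. So the measures $\sigma_f$ form a convex set on which $H$ is affine. For any fixed state $\omega$, this set lies in the hyperplane $\{\sigma:\sum_s\sigma(s)s(\omega)=1\}$, which misses the origin. Hence $H$ extends to a linear functional $L$ on the finitely supported signed measures on $S$. Setting $\phi(x,0)=0$ and
\[
\phi(x,r)=\chi(x,r)+\|r\|\,L\big(\delta_{r/\|r\|}\big)\qquad(r\neq0)
\]
gives \eqref{eq:sep}, with $\phi(x,\one)=U(\delta_x)=u(x)$.\qed

\subsection{Proof of Theorem \ref{thm:ICV}}

Fix any representation as in Theorem~\ref{thm:sep}. Steps 1 and 2 apply to every state space. Functions of prizes, including $\phi(\cdot,r)$, are extended to lotteries by taking expectations.

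Call $(x,p)$ a \emph{fair pair} if $u(p)=u(x)$ and $p(x)=0$. Since $u$ is strictly increasing on $\R$, the utilities of lotteries fill the open interval $J=(\inf u,\sup u)$. Each value in $J$ is attained by a lottery that avoids any given finite set. In particular, every prize belongs to a fair pair whose lottery uses only fresh prizes.

\subsubsection*{Step 1: State-Prize Independence}

\begin{lem}\label{lem:fair}
Let $\varphi:X\to\R$. If $\varphi(p)-\varphi(x)$ has the same value $c$ at all fair pairs, then $\varphi$ is an affine function of $u$.
\end{lem}

\begin{proof}
Take a fair pair $(x,p)$. For each $z\in\supp p$, take a fair pair $(z,p_z)$ with $p_z(x)=0$. Then $(x,\sum_zp(z)p_z)$ is a fair pair with value $2c$, so $c=0$. For $y<x<z$, the fair pair consisting of $x$ and a lottery on $\{y,z\}$ now shows that $(u(y),\varphi(y))$, $(u(x),\varphi(x))$ and $(u(z),\varphi(z))$ are collinear.
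\end{proof}

If $\phi(\cdot,r)$ is affine in $u$ for every $r$, then $\phi$ has the form \eqref{eq:affine}. The coefficients $m$ and $W$ are determined by $\phi$. They are homogeneous, with $m(\one)=1$ and $W(\one)=0$.

\begin{lem}\label{lem:spi}
Axiom~\ref{ax:spi}* holds if and only if $\phi$ has the form \eqref{eq:affine} with
\begin{equation}\label{eq:madd}
m(r)=m(\one_Er)+m(\one_{E^c}r)\qquad\text{for all }r\in K,\ E\in\Sigma.
\end{equation}
In the finite setting, Axiom~\ref{ax:spi} is equivalent to the same condition, and \eqref{eq:madd} says that $m$ is linear.
\end{lem}

\begin{proof}
If $f_x=r$ and $p$ is disjoint from $f$, then $U(f_Exp)-U(f)$ equals
\[
\Gamma(x,p)=\phi(x,\one_{E^c}r)+\phi(p,\one_Er)-\phi(x,r).
\]
Under \eqref{eq:affine} and \eqref{eq:madd}, and for $p\sim\delta_x$, this is $W(\one_{E^c}r)+W(\one_Er)-W(r)$. So Axiom~\ref{ax:spi}* holds.

Conversely, fix an event $E$ to which the axiom applies and a likelihood $r$. We claim that $\Gamma$ is constant on fair pairs. By homogeneity we may assume $2r\leq\one$. Let $(x,p)$ and $(y,q)$ be fair pairs that have no prize in common. Applying the axiom to
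\[
f=\delta_x\otimes r+\delta_y\otimes r+\delta_w\otimes(\one-2r),\qquad w\text{ fresh},
\]
gives $\Gamma(x,p)=\Gamma(y,q)$. For any two fair pairs there is a third that has no prize in common with either, so the claim follows.

If $r$ vanishes outside $E$, Lemma~\ref{lem:fair} now shows that $\phi(\cdot,r)$ is affine in $u$. For general $r$, it follows that $\phi(p,\one_Er)=\phi(x,\one_Er)$ at fair pairs. Hence
\begin{equation}\label{eq:const}
\phi(x,\one_{E^c}r)+\phi(x,\one_Er)-\phi(x,r)\quad\text{does not depend on }x.
\end{equation}
Under Axiom~\ref{ax:spi}*, the case $E=\Omega$ gives \eqref{eq:affine}, and then \eqref{eq:const} gives \eqref{eq:madd}. Under Axiom~\ref{ax:spi} in the finite setting, applying \eqref{eq:const} to one state at a time shows that $\phi(x,r)-\sum_\omega r(\omega)\phi(x,\one_{\{\omega\}})$ does not depend on $x$. Each $\phi(\cdot,\one_{\{\omega\}})$ is affine in $u$, so \eqref{eq:affine} holds with $m$ linear.
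\end{proof}

\subsubsection*{Step 2: Downgrade}

\begin{lem}\label{lem:down}
Let $\phi$ have the form \eqref{eq:affine}. Axiom~\ref{ax:down}* holds if and only if $m\geq0$ and every $\phi(x,\cdot)$ is sublinear, and then Mixture Aversion holds. Axiom~\ref{ax:down} holds if and only if, in addition, $m(r)>0$ for all $r\neq0$, and then Upgrade holds.
\end{lem}

\begin{proof}
Let $0\neq r\leq\one$. In the act $\delta_1\otimes r+\delta_2\otimes(\one-r)$, replacing the prize $1$ by $0$ lowers utility by $(u(1)-u(0))m(r)$. So the axioms imply the stated sign conditions on $m$.

Next, let $r,s\in K$ be nonzero with $r+s\leq\one$, and let $(x,p)$ be a fair pair. Put
\[
f=\delta_x\otimes r+p\otimes s+\delta_w\otimes(\one-r-s),\qquad w\text{ fresh}.
\]
Since $\phi(p,\cdot)=\phi(x,\cdot)$, Axiom~\ref{ax:down}* gives
\[
0\leq U(f)-U(fxp)=\phi(x,r)+\phi(x,s)-\phi(x,r+s).
\]
By homogeneity, $\phi(x,\cdot)$ is sublinear.

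Conversely, sublinearity gives, for all $f$, $x$ and $p$,
\[
U(fxp)\leq U(f)-\phi(x,f_x)+\phi(p,f_x)=U(f)+\big(u(p)-u(x)\big)m(f_x),
\]
with equality if $p$ is disjoint from $f$. Under the respective sign conditions, this yields Axiom~\ref{ax:down}*, Axiom~\ref{ax:down} and Upgrade. Sublinearity also makes $U$ convex on $\F$, which yields Mixture Aversion.
\end{proof}

\subsubsection*{Step 3: The representation}

Assume Axioms~\ref{ax:basic}--\ref{ax:spi} in the finite setting, and take $u(0)=0$ in the proof of Theorem~\ref{thm:sep}. By Lemmas~\ref{lem:spi} and~\ref{lem:down}, $m$ is linear and strictly positive with $m(\one)=1$. So it is integration against a full-support prior $\mu$. Moreover, $W=\phi(0,\cdot)$ is sublinear. This is \eqref{eq:icv}.

Conversely, any IC-V representation can be \emph{normalized}, by rescaling and adding constants, so that
\[
u(0)=0,\qquad u(1)=1,\qquad W(\one)=V(\mu)=0.
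\]
It then has the form \eqref{eq:affine} with $m=\mu$. Theorem~\ref{thm:sep} and the two lemmas give Axioms~\ref{ax:basic}--\ref{ax:spi}, Mixture Aversion and Upgrade. For later use, sublinearity of $W$ gives
\begin{equation}\label{eq:bounds}
0\leq U(f)\leq1+\sum_\omega W(\one_{\{\omega\}})\qquad\text{whenever }\supp f\subseteq\{0,1\}.
\end{equation}

\subsubsection*{Step 4: Continuity}

The function $V$ is continuous if and only if $W$ is. In that case $U$ is continuous along all mixtures, and Continuity holds.

Suppose $W$ is not continuous. By (F2) and homogeneity, there are $r\leq\one$ and $\gamma>0$ such that $W(ar+(1-a)\one)\to W(r)-\gamma$ as $a\uparrow1$. For $f=\delta_0\otimes r+\delta_1\otimes(\one-r)$, we get
\[
U(af+(1-a)\delta_0)\to U(f)-\gamma.
\]
This limit is nonnegative by \eqref{eq:bounds}. Mixing $f$ with a small amount of $\delta_{-1}$ gives an act $g$ with $U(f)-\gamma<U(g)<U(f)$. Then $f\succ g\succ\delta_0$. The set $\{a:g\succsim af+(1-a)\delta_0\}$ contains all $a<1$ close to $1$ but not $1$ itself, so Continuity fails.\qed

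\subsection{Proof of Theorem \ref{thm:IC}}\label{app:IC}

A full-support IC representation gives an IC-V representation with $V(\pi)=\beta\max_{g\in A}\pi(u(g))$. By Theorem~\ref{thm:ICV}, we may therefore start in both directions from a normalized IC-V representation. Define
\[
D_t(r)=\frac{W(r+t\one)-W(r)}{t},\qquad D(r)=\lim_{t\downarrow0}D_t(r)=\inf_{t>0}D_t(r)\in[-\infty,\infty).
\]
The limit equals the infimum by convexity, and $D(ar)=D(r)$ for $a>0$. We link both Axiom~\ref{ax:noise} and the existence of a menu to the condition
\begin{equation}\label{eq:D}
D(r)>-\infty\text{ for all }r\in K,\quad\text{and}\quad\inf_{r\in K}D(r)>-\infty\text{ if $u$ is bounded below}.
\end{equation}

\subsubsection*{Step 1: Axiom \ref{ax:noise} is equivalent to \eqref{eq:D}}

Let $f=\delta_1\otimes r+\delta_0\otimes(\one-r)$, $z<0$ and $\eps\in(0,1/k)$. With $t=\eps/(1-\eps)$, homogeneity gives
\begin{align}
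U\big((1-\eps)f+\eps\delta_1\big)&=(1-\eps)U(f)+\eps+\eps D_t(r),\label{eq:DU}\\
U\big((1-k\eps)f+k\eps\delta_z\big)&=(1-k\eps)U(f)+k\eps\,u(z).\notag
\end{align}
So the ranking in Axiom~\ref{ax:noise} holds for all $\eps$ if and only if
\[
D(r)\geq k\,u(z)-1-(k-1)U(f).
\]
In view of \eqref{eq:bounds}, the axiom implies \eqref{eq:D}. Conversely, assume \eqref{eq:D}. If $u$ is unbounded below, take $k=1$ and $z<0$ with $u(z)\leq D(r)$. Otherwise take $z=-1$ and $k\geq1$ with $k\,u(-1)\leq\inf D$.

\subsubsection*{Step 2: A menu implies \eqref{eq:D}}

For the normalized representation that comes from a menu, $W(r)=\beta\max_{g\in A}\mu(r\,u(g))-c\,\mu(r)$ for a constant $c$. If $g$ is optimal at $r$, then using $g$ at $r+t\one$ gives $D(r)\geq\beta\mu(u(g))-c$. This implies \eqref{eq:D}.

Moreover, $W$ is a maximum of linear functions, hence lower semicontinuous. By (F2) it is continuous, and Theorem~\ref{thm:ICV} gives Continuity.

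\subsubsection*{Step 3: Construction of the menu}

Assume \eqref{eq:D} and fix $r\in K$. For $t>0$, the point $r+t\one$ is interior. By (F2) and homogeneity, there is a linear $\ell_t\leq W$ with $\ell_t(r+t\one)=W(r+t\one)$. Since $\ell_t(r)\leq W(r)$, we have $\ell_t(\one)\geq D_t(r)\geq D(r)$. Therefore
\begin{equation}\label{eq:slopes}
D(r)-\sum_{\omega'\neq\omega}W(\one_{\{\omega'\}})\ \leq\ \ell_t(\one_{\{\omega\}})\ \leq\ W(\one_{\{\omega\}})\qquad\text{for all }\omega.
\end{equation}
Let $\ell^r$ be a limit point of $\ell_t$ as $t\downarrow0$. It satisfies $\ell^r\leq W$ and \eqref{eq:slopes}. Since $\ell_t(r+t\one)\geq W(r)+tD(r)$, it also satisfies $\ell^r(r)=W(r)$. Putting $v^r(\omega)=\ell^r(\one_{\{\omega\}})/\mu(\omega)$, we obtain
\begin{equation}\label{eq:maxv}
W(s)=\max_{r\in K}\mu(s\,v^r)\qquad\text{for all }s\in K.
\end{equation}

By \eqref{eq:D} and \eqref{eq:slopes}, the numbers $v^r(\omega)$ are uniformly bounded above, and they are uniformly bounded below if $u$ is. Since $J$ is open and contains $0$, all the numbers $v^r(\omega)/\beta$ lie in $J$ once $\beta$ is large enough. Choose acts $g^r$ with $u(g^r)=v^r/\beta$, and let $A=\{g^r:r\in K\}$. By \eqref{eq:maxv}, all maxima are attained and $U=U_C+\beta U_I$. Take $\alpha=1/(1+\beta)$.\qed

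\subsection{Proof of Proposition \ref{prop:indep}}

Fix distinct states $\omega_1,\omega_2$. Let $U_C$ be the expected prize under the uniform prior. In each example below, $U$ is convex and continuous along mixtures, so Mixture Aversion and Continuity hold. In the first four, Axiom~\ref{ax:noise} holds with $k=1$ and $z=-1$, because $U((1-\eps)f+\eps\delta_y)$ is nondecreasing in $y$.

\emph{Axiom~\ref{ax:basic}.} Total indifference satisfies all the other axioms.

\emph{Axiom~\ref{ax:si}.} Let $T(f)=\sum_x|f_x(\omega_1)-f_x(\omega_2)|$ and $U=U_C+T^2$. Axiom~\ref{ax:basic} is clear, and Axiom~\ref{ax:down} follows from $T(fxp)\leq T(f)$. The two acts in Axiom~\ref{ax:spi} have the same $U_C$ and the same $T$. Now take $f$ with $T(f)=2$, and a sure prize indifferent to $f$. After each is mixed in equal parts with a fresh prize, their utilities differ by $1$.

\emph{Axiom~\ref{ax:down}.} Let $U(f)=\sum_xx\,(2f_x(\omega_1)-f_x(\omega_2))$. This has the form \eqref{eq:affine} with $m$ linear but not nonnegative. Apply Theorem~\ref{thm:sep} and Lemmas~\ref{lem:spi} and~\ref{lem:down}.

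\emph{Axiom~\ref{ax:spi}.} Let $U(f)=\sum_x\exp(x)\max_\omega f_x(\omega)$. Here $m(r)=\max_\omega r(\omega)$ is strictly positive but not linear, and each $\phi(x,\cdot)$ is sublinear. Apply the same results.

\emph{Axiom~\ref{ax:noise}.} Take the IC-V representation with $V(\pi)=\sum_\omega\pi(\omega)\log\pi(\omega)$. Then $D(\one_{\{\omega_1\}})=-\infty$, so \eqref{eq:D} fails.\qed

\subsection{Proof of Proposition \ref{prop:nospi}}

Assume the axioms and take $\phi$ from Theorem~\ref{thm:sep}. Let $(x,p)$ be a fair pair, let $0\neq r\leq\one$, and let $f=\delta_x\otimes r+\delta_w\otimes(\one-r)$ with $w$ fresh. Downgrade and Upgrade give $fxp\sim f$, so $\phi(p,r)=\phi(x,r)$. Lemma~\ref{lem:fair} gives \eqref{eq:affine}. The rest of the equivalence, and Mixture Aversion, follow from Theorem~\ref{thm:sep} and Lemma~\ref{lem:down}.

Sublinearity says that, for all $x$, $r$ and $s$,
\[
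u(x)\big[m(r)+m(s)-m(r+s)\big]+W(r)+W(s)-W(r+s)\geq0.
\]
If $u$ is unbounded in both directions, the bracket must vanish. Lemma~\ref{lem:spi} then gives Axiom~\ref{ax:spi}.

Otherwise, let $\mu$ be uniform. If $u$ has a lower bound $c$, put $m(r)=\max_\omega r(\omega)$. If instead $u$ has an upper bound $c$, put $m(r)=\frac12(\mu(r)+\min_\omega r(\omega))$. In either case,
\[
\phi(x,r)=(u(x)-c)\,m(r)+c\,\mu(r)
\]
is continuous and sublinear in $r$, with $\phi(x,\one)=u(x)$ and $m(r)>0$ for $r\neq0$. So the stated axioms and Continuity hold. Since $m$ is not linear, Axiom~\ref{ax:spi} fails by Lemma~\ref{lem:spi}. By Theorem~\ref{thm:ICV} there is no IC-V representation.\qed

\subsection{Proof of Proposition \ref{prop:V}}

Normalize the representation. By Theorem~\ref{thm:IC} and Step~1 of its proof, a full-support IC representation exists if and only if \eqref{eq:D} holds.

Under \eqref{eq:D}, equation \eqref{eq:maxv} gives $V(\pi)=\max_r\pi(v^r)$. So $V$ is subdifferentiable. If $u$ is bounded below, the $v^r$ are uniformly bounded and $V$ is Lipschitz.

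Conversely, note that $D(0)=0$. If $V$ is subdifferentiable, each $r\neq0$ has a linear $\ell\leq W$ with $\ell(r)=W(r)$, and then $D(r)\geq\ell(\one)>-\infty$. If $V$ has Lipschitz constant $L$, then for $r=\pi/\mu$,
\[
W(r+t\one)=(1+t)\,V\Big(\frac{\pi+t\mu}{1+t}\Big)\geq(1+t)V(\pi)-tL|\pi-\mu|.
\]
So $D(r)\geq V(\pi)-L|\pi-\mu|$, which is bounded below uniformly in $\pi$. This proves both equivalences.

For the last claim, let $|\Omega|\geq3$ and let $u$ be unbounded below. Add a constant so that $\sup u>1$. Take a uniform prior, $\alpha=1/2$, and a menu whose acts have the utility vectors
\[
v^0=(1,0,\dots,0),\qquad v^\theta=(\cos\theta,\ \sin\theta,\ -1/\theta,\ 0,\dots,0)\quad(0<\theta\leq\pi/2).
\]
For every $r\in K$, the map $\theta\mapsto v^\theta\cdot r$ is upper semicontinuous on $[0,\pi/2]$. So its maximum $M(r)$ is attained, and we have an IC representation.

Fix $\theta>0$ and $r=(\cos\theta,\sin\theta,0,\dots,0)$, so that $M(r)=1$. If $\theta_t$ is optimal at $r+t\one$, then
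\[
1-t/\theta\leq M(r+t\one)\leq\cos(\theta_t-\theta)+2t.
\]
Hence $\theta_t\to\theta$ as $t\downarrow0$, and for small $t$,
\[
\frac{M(r+t\one)-M(r)}{t}\leq2-\frac1{\theta_t}\ \longrightarrow\ 2-\frac1\theta.
\]
The normalized $W$ is a positive multiple of $M$ plus a linear function, so $\inf D=-\infty$. By \eqref{eq:DU} and the uniqueness in Theorem~\ref{thm:sep}, all normalized IC-V representations of this preference have the same $D$. So none has a Lipschitz $V$.\qed

\subsection{Proof of Theorem \ref{thm:general}}\label{app:general}

\subsubsection*{Step 0: The objects in the axioms}

Assume Axioms~\ref{ax:basic}, \ref{ax:si}, \ref{ax:down}* and~\ref{ax:spi}*, and take $u(0)=0$. By Theorem~\ref{thm:sep} and Lemmas~\ref{lem:spi} and~\ref{lem:down},
\[
U(f)=\sum_x\big[u(x)m(f_x)+W(f_x)\big],
\]
where $m\geq0$ satisfies \eqref{eq:madd} and each $u(x)m+W$ is sublinear. In particular, $W$ is sublinear.

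The utilities of the two sides of \eqref{eq:prior} differ by $u(1)(m(\one_E)-a)$. So the revealed prior is $\mu(E)=m(\one_E)$. By \eqref{eq:madd} and homogeneity, it is a finitely additive probability, and $m(r)=\mu(r)$ for simple $r\in K$. Under Axiom~\ref{ax:mc} it is a probability measure.

Furthermore, $I(e)=\sum_iW(e_i)$ and $U([e,q]_\alpha)=\alpha I(e)+(1-\alpha)u(q)$, whichever $p_i$ are used. Given a system of stakes, define
\[
\psi_r(h)=\beta u(\zh(r))\,\mu(h^+)-\beta u(\zl(r))\,\mu(h^-)\qquad(r\in K,\ h\in B).
\]
Each $\psi_r$ is sublinear on $B$ because $\zl(r)\leq\zh(r)$. The ranking in Axiom~\ref{ax:stakes} is equivalent to
\begin{equation}\label{eq:stakes}
I(e)-I(e')\leq\sum_i\psi_{e_i}(e_i-e_i').
\end{equation}

\subsubsection*{Step 1: Necessity}

Let $(\mu,u,\alpha,A)$ be an IC representation with $u(0)=0$. Up to a constant, $U_C+\beta U_I$ has the form \eqref{eq:sep}--\eqref{eq:affine} with $m=\mu$ and
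\[
W(r)=\beta\max_{g\in A}\mu(r\,u(g))-c\,\mu(r),
\]
where $c$ is chosen so that $W(\one)=0$. This $W$ is sublinear. Theorem~\ref{thm:sep} and Lemmas~\ref{lem:spi} and~\ref{lem:down} give the first four axioms and the uniqueness of $u$. By Step~0, $\mu$ is the revealed prior, so Axiom~\ref{ax:mc} holds.

For each $r\in K$ choose an optimal act $g^r\in A$, using the same act for all positive multiples of $r$. Let $\zl(r)$ and $\zh(r)$ be its smallest and largest prizes. After signal $i$ of $e'$, the DM can still choose $g^{e_i}$. Hence
\begin{equation}\label{eq:loss}
I(e)-I(e')\leq\beta\sum_i\mu\big((e_i-e_i')\,u(g^{e_i})\big)\leq\sum_i\psi_{e_i}(e_i-e_i'),
\end{equation}
which is \eqref{eq:stakes}. The remaining steps prove sufficiency.

\subsubsection*{Step 2: Removing a linear term from $W$}

Adding a linear functional to $W$ does not change preferences. We look for one such adjustment that makes \eqref{eq:stakes} hold signal by signal. For $r,s\in K$, let
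\[
\kappa(r,s)=W(s)-W(r)+\psi_r(r-s).
\]
Then $\kappa(ar,as)=a\kappa(r,s)$ for $a>0$, and $\kappa(r,r)=0$. For finite families in $K$,
\begin{equation}\label{eq:cycle}
\sum_ir_i=\sum_is_i\quad\Longrightarrow\quad\sum_i\kappa(r_i,s_i)\geq0.
\end{equation}
To see this, scale both families so that their common sum is at most $\one$, append $\one-\sum_ir_i$ to each, and apply \eqref{eq:stakes}.

For $h\in B$, define
\[
P(h)=\inf\Big\{\sum_{i=1}^n\kappa(r_i,s_i):\ n\geq1,\ r_i,s_i\in K,\ \sum_{i=1}^n(s_i-r_i)=h\Big\}.
\]
The single pair $(h^-,h^+)$ is feasible, so $P(h)<\infty$. Appending $(h^+,h^-)$ to any feasible family and using \eqref{eq:cycle} gives $P(h)\geq-\kappa(h^+,h^-)$. So $P$ is real-valued. Scaling and concatenating families shows that it is sublinear.

By (F3) there is a linear $\ell\leq P$ on $B$. In particular, $\ell(s-r)\leq\kappa(r,s)$. Thus the sublinear function $\widetilde W=W-\ell$ satisfies
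\begin{equation}\label{eq:calm}
\widetilde W(r)\leq\widetilde W(s)+\psi_r(r-s)\qquad\text{for all }r,s\in K.
\end{equation}
Replacing $W$ by $\widetilde W$ lowers $U$ by the constant $\ell(\one)$.

\subsubsection*{Step 3: Construction of the menu}

Fix $r\in K$ and define, for $h\in B$,
\[
Q(h)=\inf_{s\in K}\big[\widetilde W(s)+\psi_r(h-s)\big].
\]
By \eqref{eq:calm} and $\psi_r(r-s)\leq\psi_r(r-h)+\psi_r(h-s)$, we have $Q(h)\geq\widetilde W(r)-\psi_r(r-h)$. So $Q$ is real-valued, and it is sublinear because $\widetilde W$ and $\psi_r$ are. Taking $s=0$ gives $Q\leq\psi_r$. Taking $s=h$ gives $Q\leq\widetilde W$ on $K$. Together with the lower bound, this shows $Q(r)=\widetilde W(r)$.

By (F3), there is a linear $\nu$ on $B$ such that
\[
\nu\leq\psi_r\text{ on }B,\qquad\nu\leq\widetilde W\text{ on }K,\qquad\nu(r)=\widetilde W(r).
\]
The first inequality, applied to $h$ and to $-h$, gives
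\[
\beta u(\zl(r))\,\mu(h)\leq\nu(h)\leq\beta u(\zh(r))\,\mu(h)\qquad\text{for all }h\in K.
\]
So $\nu$ is bounded in the $L^1(\mu)$ seminorm. By the Radon--Nikodym theorem, $\nu(h)=\beta\mu(h\,v^r)$ for all $h\in B$, for a measurable $v^r$ with values in $[u(\zl(r)),u(\zh(r))]$. Let $g^r$ be the act with prizes in $\{\zl(r),\zh(r)\}$ and $u(g^r)=v^r$. With $A=\{g^r:r\in K\}$,
\begin{equation}\label{eq:Wmenu}
\widetilde W(s)=\beta\max_{g\in A}\mu\big(s\,u(g)\big)\qquad\text{for all }s\in K,
\end{equation}
and $g^s$ attains the maximum.

\subsubsection*{Step 4: Consumption is evaluated by expected utility}

It remains to show that $m=\mu$ on all of $K$, and not only on simple functions. Let $F_x=u(x)m+\widetilde W$, which is sublinear for each prize $x$. The interior of $K$ is $K^\circ=\{r\in K:\inf r>0\}$.

By \eqref{eq:Wmenu}, $\widetilde W$ is lower semicontinuous on $K$. By (F4), it is continuous on $K^\circ$. Since $m\geq0$ and $u(-1)<0$, the convex function $F_{-1}$ lies below $\widetilde W$. By (F4) again, $F_{-1}$ is continuous on $K^\circ$. Hence so is $m$. Simple functions are dense in $K^\circ$, so $m=\mu$ there.

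Now let $r\in K$ and $t>0$. Then $r+t\one\in K^\circ$, and
\[
u(x)\big(\mu(r)+t\big)+\widetilde W(r+t\one)=F_x(r+t\one)\leq u(x)m(r)+\widetilde W(r)+tF_x(\one).
\]
Letting $t\downarrow0$ and using lower semicontinuity of $\widetilde W$ gives $u(x)\mu(r)\leq u(x)m(r)$. Taking $x=1$ and $x=-1$ gives $m(r)=\mu(r)$. With \eqref{eq:Wmenu}, we conclude that $U=U_C+\beta U_I+\ell(\one)$.\qed

\subsection{Proof of Proposition \ref{prop:weight}}

\paragraph*{Part 1.}
With the constant stakes $\zl$ and $\zh$, the right side of \eqref{eq:stakes} is $\beta(u(\zh)-u(\zl))\,d(e,e')$. So these stakes satisfy Axiom~\ref{ax:stakes} if and only if $\Lambda\leq\beta(u(\zh)-u(\zl))$. If they do, Theorem~\ref{thm:general} gives a menu with prizes in $\{\zl,\zh\}$. Conversely, for a menu with prizes in $[\zl,\zh]$, inequality \eqref{eq:loss} holds with these constant stakes.

\paragraph*{Part 2.}
Suppose $R=\infty$ and let $\beta>0$ be arbitrary. The numbers $v^r(\omega)$ from Appendix~\ref{app:IC} are bounded above, and they are bounded below if $u$ is. So there is a constant $c$ such that $c+v^r(\omega)/\beta\in J$ for all $r$ and $\omega$: take $c$ very negative if $u$ is unbounded below, and very positive otherwise. By \eqref{eq:maxv}, acts with these utilities form a menu for which $U_C+\beta U_I=U+\beta c$.

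Suppose $R<\infty$. The condition $\alpha<R/(R+\Lambda)$ says that $\Lambda<\beta R$. If it holds, Part~1 applies with $\zl$ low enough and $\zh$ high enough. Conversely, take an IC representation with weight $\alpha$. Its prior is the revealed prior, which has full support. The maximum over $A$ is attained at each likelihood $\one_{\{\omega\}}$, and there are finitely many states. So $b=\max_{\omega}\max_{g\in A}u(g)(\omega)$ exists and is the utility of a lottery. Hence $b<\sup u$. The first inequality in \eqref{eq:loss} now gives $\Lambda\leq\beta(b-\inf u)<\beta R$.\qed

\end{document}
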